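# The Fermat–Reyes theorem by extension of scalars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giordano's calculus on the Fermat reals rests on the Fermat–Reyes theorem: every quasi-standard smooth function has a unique smooth incremental ratio. We prove it by comparing coefficients at real points. The ratio is given by one global formula, with no cancellation lemma, case distinction or gluing of local ratios. We also prove the companion theorem for infinitesimal domains, Taylor's formula without remainder and with unique coefficients, by a single substitution. Only elementary real calculus is used.

## 1. The theorems and what is new

The monograph [1] constructs a ring with nilpotent infinitesimals in which Taylor's formula is exact and Fermat's method of differentiation is valid in classical logic. It does not label one result as its main theorem. Two theorems realize this aim: the Fermat–Reyes theorem [1, Theorem 11.2.2] and the generalized Taylor formula [1, Theorem 12.1.4]. We prove both in full.

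### Definitions

Let $\mathcal P$ be the ring of germs at $t=0^+$ of functions
$$x(t)=\sum_a c_at^a+o(t),$$
where the sum is finite, $c_a\in\mathbb R$, and the exponents are real numbers $a\ge0$. The ring of *Fermat reals* ${}^\bullet\mathbb R$ is the quotient of $\mathcal P$ by the ideal of germs that are $o(t)$.

The elements $t^a$ with $0\le a\le1$ form a **basis** of ${}^\bullet\mathbb R$ over $\mathbb R$. They span because $t^a=o(t)$ for $a>1$. They are independent because a nontrivial combination is asymptotic to its lowest term, which is not $o(t)$. We write $[t^a]x$ for the coefficient of $t^a$ in $x$, and call $a$ an *exponent of* $x$ if this coefficient is nonzero.

The *standard part* of $x$ is ${}^\circ x=\lim_{t\to0^+}x(t)$. The relation $x\le y$ means $x(t)\le y(t)+o(t)$. It extends the order of $\mathbb R$ and implies ${}^\circ x\le{}^\circ y$.

For open $V\subseteq\mathbb R^n$, put
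$${}^\bullet V=\{x\in{}^\bullet\mathbb R^n:{}^\circ x\in V\}.$$
These are the open sets of ${}^\bullet\mathbb R^n$. A smooth function $g$ on $V$ extends to ${}^\bullet V$ by letting ${}^\bullet g(x)$ be the class of $g\circ x$. We check in §2 that this is well defined.

A map $f:S\to{}^\bullet\mathbb R^m$, with $S\subseteq{}^\bullet\mathbb R^n$, is *quasi-standard* if every point of $S$ has a neighbourhood $S\cap{}^\bullet V$ on which
$$f(x)={}^\bullet F(p,x).$$
Here $F:A\times V\to\mathbb R^m$ is smooth, $A$ is open in a Euclidean space, and $p\in{}^\bullet A$ is a fixed parameter.

### Statements

**Theorem A (Fermat–Reyes).** *Let $U\subseteq\mathbb R$ be open and let $f:{}^\bullet U\to{}^\bullet\mathbb R$ be quasi-standard. The set*
$$T=\{(x,h)\in{}^\bullet\mathbb R^2:\ x+\theta h\in{}^\bullet U\text{ for all }\theta\in{}^\bullet\mathbb R\text{ with }0\le\theta\le1\}$$
*is open, and there is exactly one quasi-standard $r:T\to{}^\bullet\mathbb R$ such that*
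$$f(x+h)=f(x)+h\,r(x,h)\qquad\text{on }T.\tag{1}$$
*If $f={}^\bullet F(p,\cdot)$ on an open subset of ${}^\bullet U$, then $f'(x):=r(x,0)$ equals ${}^\bullet(\partial_xF)(p,x)$ there.*

For the second theorem, fix real numbers $\alpha_1,\dots,\alpha_d>0$ and put $w_i=1/(\alpha_i+1)$. Let
$$D=\{h\in{}^\bullet\mathbb R^d:\text{ for each }i,\text{ all exponents of }h_i\text{ exceed }w_i\}.$$
This is the set $D_{\alpha_1}\times\dots\times D_{\alpha_d}$ of [1].

**Theorem B (Taylor's formula).** *Every quasi-standard $f:D\to{}^\bullet\mathbb R$ has exactly one expansion*
$$f(h)=\sum_{j\in\mathbb N^d,\ j\cdot w<1}m_j\frac{h^j}{j!}\qquad(h\in D)$$
*in which $m_j\in{}^\bullet\mathbb R$ and, for $j\ne0$, all exponents of $m_j$ are less than $1-j\cdot w$.*

The condition on $m_j$ is written $m_j\in{}^\bullet\mathbb R_{k_j}$ in [1]. There both theorems are phrased for arrows of a category of "Fermat spaces", and Theorem B is stated for maps factoring through the extension of any diffeological space. Section 5 derives those formulations directly from the definitions.

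### Previous proofs

Both theorems are due to Giordano [1]. Theorem A was published in [2]. Its proof builds ratios locally, shows by a cancellation lemma that they agree, and glues them. In [1] the cancellation lemma is proved using limits and an induction on determinants.

Giordano and Wu [3, Theorem 2] found a gap in the local construction: the segment from $x$ to $x+h$ need not lie in the domain of one representation $F(p,\cdot)$. They repaired it by treating infinitesimal and invertible $h$ separately. They also proved a uniqueness theorem, based on density in an auxiliary topology, that generalizes the cancellation lemma [3, Theorem 5]. Together these give the simplest complete proof I know in the literature.

The proof of Theorem B in [1] uses a criterion for vanishing products (2.5.1), an identity principle for polynomials (2.6.2), a general cancellation law (3.3.3), and Taylor's formula at nonstandard points (3.4.4).

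### What is new

The contribution is the two derivations below.

For Theorem A, we first split $f$ into ordinary smooth functions defined on all of $U$. Existence and uniqueness then follow together from the real identity $g(u+s)-g(u)=s\int_0^1g'(u+\theta s)\,d\theta$. The local form of this splitting, including its uniqueness, is due to Wu [4, §3], who refined [1, Theorem 12.1.9]. In those works it appears after the Fermat–Reyes theorem, as a characterization of quasi-standard functions. We prove it from the definitions and deduce the theorem from it. Extension of scalars is also an established viewpoint for Weil algebras; see [5].

For Theorem B, the four auxiliary results are unnecessary. Uniqueness follows by evaluating at one point with generic exponents. This is a form of Kronecker substitution. Wu uses a similar choice of exponents for a convergence question in [4, §4.3].

## 2. Splitting into real functions

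Let $G$ be smooth near $(u,v)\in\mathbb R^k\times\mathbb R^n$. Suppose that $y(t)\to v$ and $\delta(t)=O(t^b)$ with $b>0$. For any integer $N>1/b$, the ordinary Taylor formula in the first group of variables gives
$$G(u+\delta(t),y(t))=\sum_{|j|<N}\frac{\delta(t)^j}{j!}\,\partial_1^jG(u,y(t))+o(t),\tag{2}$$
because the remainder is $O(t^{Nb})$. Every $\delta\in\mathcal P^k$ with limit $0$ is $O(t^b)$ for some $b>0$.

Taking $n=0$ shows that $g\circ x\in\mathcal P$ whenever $x\in\mathcal P^k$ and $g$ is smooth near the limit of $x$. Since $g$ is locally Lipschitz, the class of $g\circ x$ depends only on the class of $x$. So ${}^\bullet g$ is well defined. Identities between smooth functions pass to their extensions, since they hold along representatives.

Call a family of functions on $W$ *locally finite* if each point of $W$ has a neighbourhood on which all but finitely many of them vanish.

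**Lemma.** *Let $W\subseteq\mathbb R^n$ be open. The quasi-standard functions ${}^\bullet W\to{}^\bullet\mathbb R$ are exactly the sums*
$$f=\sum_{0\le a\le1}t^a\,{}^\bullet f_a,$$
*where $(f_a)$ is a locally finite family of smooth functions $W\to\mathbb R$. The family is determined by $f_a(u)=[t^a]f(u)$ for $u\in W$.*

*Proof.* Such a sum is locally finite, so it is locally ${}^\bullet F(p,\cdot)$ with $F(q,x)=\sum q_af_a(x)$ and $p=(t^a)$. Its value at a real point $u$ has coefficients $f_a(u)$.

Conversely, let $f$ be quasi-standard and define $f_a(u)=[t^a]f(u)$ on $W$. Suppose $f={}^\bullet F(p,\cdot)$ on ${}^\bullet V\subseteq{}^\bullet W$. Apply (2) with $\delta=p-{}^\circ p$ and expand the finitely many powers $\delta^j$ in the basis. This gives a finite sum $f=\sum t^a\,{}^\bullet g_a$ on ${}^\bullet V$, where
$$g_a(u)=\sum_{|j|<N}\frac{[t^a]\delta^j}{j!}\,\partial_1^jF({}^\circ p,u).\tag{3}$$
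Evaluating at real points shows that $f_a|_V=g_a$ for every $a$. Hence the $f_a$ are smooth, form a locally finite family, and represent $f$. ∎

## 3. Proof of Theorem A

Let $W$ be the set of $(u,s)\in\mathbb R^2$ such that $u$ and $u+s$ lie in the same component of $U$. The components are open intervals, so $W$ is open. Moreover $T={}^\bullet W$, because ${}^\circ(x+\theta h)={}^\circ x+{}^\circ\theta\,{}^\circ h$ and ${}^\circ\theta$ ranges exactly over $[0,1]$.

Write $f=\sum t^a\,{}^\bullet f_a$ as in the Lemma, and define
$$r=\sum_a t^a\,{}^\bullet r_a,\qquad r_a(u,s)=\int_0^1f_a'(u+\theta s)\,d\theta\quad\text{on }W.$$
Each $r_a$ is smooth. For $(u,s)$ near a given point of $W$, the segments from $u$ to $u+s$ lie in the interior of one compact interval in $U$. All but finitely many $f_a$ vanish on that interval. Thus $(r_a)$ is locally finite and $r$ is quasi-standard.

By the fundamental theorem of calculus,
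$$f_a(u+s)=f_a(u)+s\,r_a(u,s)\qquad\text{on }W.\tag{4}$$
Extending (4), multiplying by $t^a$ and summing gives (1).

Let $\rho=\sum t^a\,{}^\bullet\rho_a$ be any quasi-standard solution of (1). Evaluate (1) at a real point $(u,s)$ and take the coefficient of $t^a$. This shows that $\rho_a$ satisfies (4). So $\rho_a=r_a$ for $s\ne0$, and hence everywhere by continuity. Therefore $\rho=r$.

Finally, $r(x,0)=\sum t^a\,{}^\bullet(f_a')(x)$. Suppose $f={}^\bullet F(p,\cdot)$ on an open set. Replacing $F$ by $\partial_xF$ in (3) replaces $g_a$ by $g_a'$. Hence this sum equals ${}^\bullet(\partial_xF)(p,x)$ on that set. ∎

## 4. Proof of Theorem B

Call a pair $(a,j)\in[0,1]\times\mathbb N^d$ *admissible* if $j=0$ or $a+j\cdot w<1$. We must show that $f$ is uniquely a finite real combination of the functions $h\mapsto t^ah^j$ with $(a,j)$ admissible.

*Existence.* All points of $D$ have standard part $0$, so one representation ${}^\bullet F(p,\cdot)$ covers $D$. By the Lemma applied to this representation, $f$ is a finite sum $\sum t^a\,{}^\bullet g_a$ on $D$.

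Every $h\in D$ satisfies $h(t)=O(t^{\min_i w_i})$. So (2), applied to each $g_a$ with a single $N$, writes $f$ as a finite real combination of functions $t^ah^j$. If $(a,j)$ is not admissible, every term obtained by multiplying out $t^ah^j$ has exponent strictly greater than $a+j\cdot w\ge1$. That function therefore vanishes on $D$ and can be omitted.

*Uniqueness.* Suppose $\sum c_{a,j}t^ah^j=0$ on $D$, where the sum runs over finitely many admissible pairs. For $\varepsilon>0$ small and $b$ in the box $\prod_i(w_i,w_i+\varepsilon)$, all the numbers $a+j\cdot b$ lie in $[0,1]$. For two distinct pairs, the set of $b$ at which these numbers coincide is a hyperplane or is empty.

Choose $b$ in the box outside these finitely many hyperplanes. Substituting $h=(t^{b_1},\dots,t^{b_d})\in D$ gives
$$\sum c_{a,j}\,t^{a+j\cdot b}=0.$$
These powers of $t$ are distinct basis elements, so every $c_{a,j}$ is zero. ∎

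When $f={}^\bullet g|_D$, the proof gives $m_j=\partial^jg(0)$. For $d=1$ and $\alpha_1=1$ we have $D=\{h:h^2=0\}$. After a real translation, this case is the derivation formula ${}^\bullet g(u+h)=g(u)+h\,g'(u)$ of [1, Theorem 2.8.3].

## 5. The formulation in Fermat spaces

We recall the relevant definitions from [1, Chapters 6–9]. A Fermat space is a set with distinguished maps into it, called *figures*, whose domains are subsets of the spaces ${}^\bullet\mathbb R^n$. An *arrow* is a map that carries figures to figures by composition.

For a diffeological space $X$, the points of ${}^\bullet X$ are classes of certain paths in $X$. Two paths $x,y$ are equivalent if, for every open $O\subseteq X$ and every smooth $\psi:O\to\mathbb R^k$, either both start outside $O$, or both start in $O$ and $\psi\circ x-\psi\circ y=o(t)$. If $U\subseteq X$ is open, every such test on $U$ is also a test on $X$, so ${}^\bullet U$ is identified with a subset of ${}^\bullet X$.

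A plot $q:V\to X$ induces ${}^\bullet q:{}^\bullet V\to{}^\bullet X$ by composition. The figures of ${}^\bullet X$, or of a subspace, are the maps into it that near each point are constant or of the form ${}^\bullet q\circ g$, with $q$ a plot and $g$ quasi-standard.

**Theorem A.** Constants, identities and extensions of smooth maps are quasi-standard. So are composites of quasi-standard maps, because ${}^\bullet G(p',{}^\bullet F(p,x))$ is locally a representation with parameter $(p,p')$. Hence the figures of a subset of ${}^\bullet\mathbb R^m$ are exactly the quasi-standard maps into it.

An arrow between two such subsets carries the identity figure to a figure, so it is quasi-standard. The converse follows by composition. Thus Theorem A is exactly [1, Theorem 11.2.2].

**Theorem B.** In [1, Theorem 12.1.4] one is given an open set $U\subseteq X$ and arrows
$$f:D\to{}^\bullet X,\qquad\varphi:{}^\bullet U\to{}^\bullet\mathbb R^m,\qquad\text{with }f(0)\in{}^\bullet U.$$
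The conclusion is the expansion of Theorem B for $\varphi\circ f$. It suffices to show that $f$ is a figure of ${}^\bullet U$. Then $\varphi\circ f$ is quasi-standard, and Theorem B applies to its components.

The arrow $f$ is a figure of ${}^\bullet X$, and the only nonempty open subset of $D$ is $D$ itself. So either $f$ is constant, and we are done, or $f={}^\bullet q\circ g$ on all of $D$, with $g={}^\bullet F(p,\cdot)$.

In the second case, all values of $g$ have the same standard part $v=F({}^\circ p,0)$. Since $f(0)\in{}^\bullet U$, we have $q(v)\in U$. Thus $g$ takes values in ${}^\bullet(q^{-1}(U))$, and the restriction of $q$ to $q^{-1}(U)$ is a plot of $U$. Hence $f$ is a figure of ${}^\bullet U$. ∎

## References

1. P. Giordano, *Fermat Reals: Nilpotent Infinitesimals and Infinite Dimensional Spaces*, arXiv:0907.1872 (2009).
2. P. Giordano, *Fermat–Reyes method in the ring of Fermat reals*, Adv. Math. 228 (2011), 862–893.
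3. P. Giordano and E. Wu, *Calculus in the ring of Fermat reals, Part I: Integral calculus*, arXiv:1503.05965 (2015).
4. E. Wu, *Convergences and the Intermediate Value Property in Fermat Reals*, arXiv:1603.09224 (2016).
5. W. Bertram and A. Souvay, *A general construction of Weil functors*, arXiv:1111.2463 (2011).
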